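\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\oB}{\overline{B}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}\allowdisplaybreaks

\title{\Large\bfseries The Keller--Osserman condition and a Wiener criterion for subordinate Laplacians in rough open sets}
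\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider nonnegative solutions of $Lu=u^p$ that vanish outside a bounded open set, where $L$ is a subordinate Laplacian. The set may be any $\kappa$-fat set from which an arbitrary compact null set has been removed. We prove that the solutions obey a universal bound, and that a maximal solution exists, if and only if a certain capacity of the boundary is finite. We then obtain two-sided pointwise estimates of the maximal solution and a Wiener criterion for its blow-up. The capacity is defined by a first order ordinary differential equation, and in general it cannot be replaced by a Bessel capacity.

\medskip\noindent 31C15, 35J61, 35B44, 35R11
\end{abstract}

\section{Introduction}

Let $p>1$ and $p'=p/(p-1)$. The theory of large, or boundary blow-up, solutions of
\[
\Delta u=u^p\quad\text{in }\Omega\subset\R^d
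\]
rests on two theorems. The first, due to Keller \cite{Ke} and Osserman \cite{Os}, bounds all solutions by one locally bounded function, whatever the open set. It yields a maximal solution. The second decides when this solution is large. It is a Wiener test for the Bessel capacity $C_{2,p'}$, proved by Dhersin and Le Gall \cite{DL} for $p=2$ and by Labutin \cite{La} for general $p$. Marcus and V\'eron \cite{MV} sharpened it to a two-sided estimate of the maximal solution by a Wiener sum.

For the fractional Laplacian $-(-\Delta)^{\alpha/2}$, large solutions in smooth domains were constructed in \cite{FQ,CFQ,BB,Ab}. With zero exterior data, solutions that blow up faster than the harmonic rate exist for $1+\alpha<p<\frac{2+\alpha}{2-\alpha}$. Chowdhury, Vondra\v cek and Wagner \cite{CVW} extended the construction to subordinate Laplacians $L=-\phi(-\Delta)$ and power-like nonlinearities in $C^{1,1}$ sets, under a sufficient condition of Keller--Osserman type. In \cite[Section 5]{CVW} they leave open, even for the fractional Laplacian, whether the universal bound and the maximal solution have nonlocal counterparts. Point singularities were studied in \cite{CV,NV}, and solutions dominated by harmonic functions in \cite{BJK,BVW}. The obstacle to a universal bound is already visible in \cite{CV}. Every point feels the total mass of the solution, so a local barrier is of no use unless it is integrable.

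In this paper we prove nonlocal versions of both classical theorems for the problem
\begin{equation}\label{eq:P}
\begin{cases}
\ Lu=u^p&\text{in }\Omega,\\
\ u=0&\text{in }\R^d\setminus\Omega,
\end{cases}
\qquad 0\le u\in L^1(\Omega)\cap L^p_{\rm loc}(\Omega).
\end{equation}
The operators are those of \cite{CVW}, and $p$ satisfies \eqref{eq:p} below, which for the fractional Laplacian reads $p>1+\alpha/d$. We only ask that $\partial\Omega$ be a null set and that $\Omega$ be $\kappa$-fat up to a null set. This covers Lipschitz domains, snowflakes, and any of these with an arbitrary compact null set removed.

We define capacities $\cC_r$, one for each scale $r\le 1$. The first main result, Theorem \ref{thm:KO}, states that
\[
\sup\big\{\|u\|_{L^1}: u\text{ solves }\eqref{eq:P}\big\}\asymp\cC_1(\partial\Omega).
\]
In particular, the universal bound holds, and the maximal solution $U$ exists, if and only if $\cC_1(\partial\Omega)<\infty$. The nonlocal Keller--Osserman condition is therefore a condition on the boundary as well as on the equation. The second, Theorem \ref{thm:est}, is the estimate
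\[
U(x)\asymp\tau(x)\sum_{k\ge0}\frac{j(r_k)\,\cC_{r_k}\big(\partial\Omega\cap\oB(x,r_k)\big)}{\ell(x,r_{k\vee n(x)})},\qquad r_k=2^{-k}.
\]
Here $j$ is the jump kernel, $\tau$ is the torsion function of $\Omega$, $\ell$ is built from averages of $\tau$, and the index $n(x)$ is read off from the same capacities. Both results also hold when the singularities are confined to a compact set $F\subset\partial\Omega$. They lead to a Wiener criterion, Theorem \ref{thm:W}. For example, if $F$ has finite capacity and is removed from the interior of a domain, then a solution blowing up on $F$ exists if and only if
\[
\sum_{k\ge0}r_k^{-d}\,\cC_{r_k}\big(F\cap\oB(z,r_k)\big)=\infty\quad\text{for every }z\in F.
\]

A Bessel capacity is finite on compact sets, so it cannot detect a failure of the universal bound. Our capacity comes from the dual equation $-L\xi+g\xi^{1/p}=1$. It measures the least $L^{p'}$ cost of a coefficient $g$ that keeps $j*\xi$ bounded on $F$. The main step, Proposition \ref{prop:key}, shows that the truncations of $j*\xi$ at a point follow a scalar differential equation, driven by the averages of $g$ around that point. The difficulty is that the errors made at different scales multiply. The use of duality goes back to Baras and Pierre \cite{BP}, and the decomposition into annuli follows \cite{La,MV}.

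Section 2 collects the linear estimates and the basic properties of subsolutions. Section 3 introduces the capacity and proves the Keller--Osserman theorem. Section 4 contains the pointwise estimate and the Wiener criterion. In Section 5 we compute the capacity for sets of small Assouad dimension and for Ahlfors regular sets, and list some open problems.

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Unless stated otherwise, these constants and those denoted by $c,C$ depend only on $d,p,\phi,\kappa$. The average of $g$ over $B(z,r)$ is $\av{g}{z,r}$, the distance to $F$ is $\delta_F$, and $tB$ is the concentric dilate of a ball $B$.

\section{Preliminaries}

Let $d\ge2$, and let $\phi$ be a complete Bernstein function without drift, with $\phi(0)=0$, such that
\[
a_1\lambda^{\delta_1}\le\phi(\lambda t)/\phi(t)\le a_2\lambda^{\delta_2},\qquad\lambda,t\ge1,
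\]
where $a_1,a_2>0$ and $0<\delta_1\le\delta_2<1$. We assume throughout that
\begin{equation}\label{eq:p}
p>1+2\delta_2/d .
\end{equation}
The operator $L=-\phi(-\Delta)$ has the form $Lv(x)=\text{P.V.}\int(v(y)-v(x))j(x-y)\,dy$, with $j$ radial, positive, continuous and decreasing. Put $\Phi(r)=1/\phi(r^{-2})$. By \cite[Theorem 2.3]{KSV} and the scaling of $\phi$,
\begin{equation}\label{eq:j}
j(r)\asymp\frac1{r^d\Phi(r)},\qquad \Big(\frac Rr\Big)^{2\delta_1}\lesssim\frac{\Phi(R)}{\Phi(r)}\lesssim\Big(\frac Rr\Big)^{2\delta_2},\qquad 0<r\le R\le100.
\end{equation}

The set $\Omega$ is bounded and open, with $|\partial\Omega|=0$. Dilations preserve our class of operators, so we take $\operatorname{diam}\Omega<1$. We assume that for some $\kappa>0$
\begin{equation}\label{eq:fat}
\begin{gathered}
\text{every ball }B(z,t)\text{ with }z\in\overline\Omega,\ t\le1,\text{ contains}\\
\text{a ball }B'\text{ of radius }\kappa t\text{ with }|B'\setminus\Omega|=0.
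\end{gathered}
\end{equation}
An \emph{interior ball at $(z,t)$} is a ball $B$ of radius $\kappa t/16$ with $8B\subset B(z,t)$ and $|8B\setminus\Omega|=0$. There are always two of them for which the balls $8B$ are disjoint. All sets and measures below lie in a fixed bounded region, where \eqref{eq:j} applies.

Let $j_r(x)=j(r\vee|x|)$. By \eqref{eq:j},
\[
\int j_r\asymp\int_{|y|>r}j\asymp\frac1{\Phi(r)},\qquad\int_{|y|<r}|y|^2j\lesssim\frac{r^2}{\Phi(r)}.
\]
For a measure $\sigma\ge0$, the number $j_r*\sigma(x)$ changes by a bounded factor if $r$ is doubled or $x$ is moved by $r$. A \emph{cutoff} between two balls $B\subset B'$ with centre $x$ and radii comparable to $r$ is a function $\varphi\in C_c^\infty(B')$ with $1_B\le\varphi\le1$, obtained by dilating a fixed one. It satisfies
\begin{equation}\label{eq:cut}
|L\varphi|\lesssim r^dj_r(\cdot-x)\ \text{ in our region},\qquad\|L\varphi\|_1\lesssim \frac{r^d}{\Phi(r)},\qquad -L\varphi\gtrsim\frac1{\Phi(r)}\ \text{ on }B.
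\end{equation}

Equations and inequalities in an open set $O$ are meant in the sense of distributions. If $v\ge0$ vanishes in $O$, then $Lv=j*v\ge0$ there. We use Kato's inequality in the following form. If $v_i\in L^1+L^\infty$ and $Lv_i\ge f_i\in L^1_{\rm loc}(O)$ in $O$, then
\begin{equation}\label{eq:kato}
L(v_1\vee v_2)\ge f_11_{\{v_1>v_2\}}+f_21_{\{v_1\le v_2\}}\quad\text{in }O.
\end{equation}
The proof is that of \cite[Proposition 5.1]{CVW}. For mollified $v_i$ and a smooth convex $\gamma$ with $0\le\gamma'\le1$, one has $L(v_2+\gamma(v_1-v_2))\ge\gamma'Lv_1+(1-\gamma')Lv_2$. One removes the mollification and lets $\gamma'\uparrow1_{(0,\infty)}$.

Let $\cE(v,w)=\frac12\iint(v(x)-v(y))(w(x)-w(y))j(x-y)\,dx\,dy$. For a bounded measurable set $E$, let $\cF(E)$ be the space of $v\in L^2$ with $\cE(v,v)<\infty$ that vanish a.e.\ off $E$. We say that $-Lv=h$ \emph{weakly in $E$} if $\cE(v,\zeta)=\int h\zeta$ for all $\zeta\in\cF(E)$. Weak inequalities are defined with $\zeta\ge0$. Problems with a nondecreasing absorption term are solved in $\cF(E)$ by convex minimization, and testing with a positive part gives the comparison principle. For bounded $q\ge0$, let $G_E^qh\in\cF(E)$ be the weak solution of $(q-L)v=h$, and let $G_E=G_E^0$. These operators are symmetric and positive. They are bounded on $L^\infty$, and hence on $L^1$.

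For bounded $v\ge0$ and bounded $h$, the two notions of solution are related as follows.
\begin{itemize}
\item[(D1)] If $v\in\cF(E)$ and $-Lv=h$ weakly in $E\cap O$, then $Lv\ge-h1_{\{v>0\}}$ in $O$.
\item[(D2)] If $v=0$ a.e.\ off $E$ and $Lv\ge-h$ in $\R^d$, then $v\in\cF(E)$ and $-Lv\le h$ weakly in $E$.
\end{itemize}
For (D1), take $0\le\zeta\in C_c^\infty(O)$ and $\gamma'(t)=(t/\ep)\wedge1$. Convexity gives $\cE(\gamma(v),\zeta)\le\cE(v,\zeta\gamma'(v))=\int h\zeta\gamma'(v)$, and we let $\ep\to0$. For (D2), the mollifications satisfy $\cE(v_\ep,v_\ep)\le\int h_\ep v_\ep$, so $v\in\cF(E)$. We then test with mollifications of $\zeta$.

For $B=B(x,r)$ and a constant $\lambda\ge0$ we have
\begin{equation}\label{eq:green}
G_B^\lambda1\le\frac1{\lambda+c/\Phi(r)},\qquad G_B1\gtrsim\Phi(r)\ \text{ on }\tfrac12B,\qquad G_E1_B\lesssim\Phi(r).
\end{equation}
The first two bounds follow by comparison with cutoffs. For the third, let $\varphi$ be a cutoff between $B$ and $2B$, and $v=(1-L)^{-1}\varphi\ge0$. Since $2\delta_2<d$, we have $\|v\|_\infty\lesssim\int|\hat\varphi(y)|(1+\phi(|y|^2))^{-1}dy\lesssim\Phi(r)$. By comparison, $G_E\varphi\le v+G_Ev\lesssim\Phi(r)$.

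Finally, suppose that $v\ge0$ has finite energy and that $-Lv\ge b$ weakly in $E\subset B(x,r)$, for a constant $b\ge0$. Then
\begin{equation}\label{eq:tail}
v\gtrsim\Big(b+\int_{B(x,2r)^c}j(x-y)v(y)\,dy\Big)G_E1 .
\end{equation}
Indeed, for a cutoff $\varphi$ between $B(x,3r/2)$ and $B(x,2r)$, we have $-L(\varphi v)\ge b+j*((1-\varphi)v)$ weakly in $E$.

The next two lemmas are versions of known linear estimates, see \cite{CS} for the maximum point argument and \cite{BKK,KSV} for the boundary Harnack principle. We include proofs because our spaces $\cF(E)$ ignore null sets.

\begin{lemma}\label{lem:loc}
Let $\sigma\ge0$ be a finite measure with density $v$ in $B=B(x,2r)$. Assume that $L\sigma\ge a v^q-b$ in $B$, with constants $a,b\ge0$ and $q>0$. Put $T=b+j_r*\sigma(x)$. Then:
\begin{enumerate}
\item[(i)] $v\lesssim\Phi(r)T$ and $av^q\lesssim T$ a.e.\ in $B(x,r)$;
\item[(ii)] if $v=0$ a.e.\ in $B\setminus\Omega$, then $v\lesssim T\,G_{\Omega\cap B}1$ a.e.\ in $B(x,r)$;
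\item[(iii)] $T\lesssim b+\int_{B(x,r)^c}j(x-y)\,\sigma(dy)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $v\le M:=C\Phi(r)T$ in $B(x,3r/2)$. After mollification we may assume that $\sigma=v$ is smooth and that $Lv\ge-b$ in $B(x,7r/4)$. Let $\theta(y)=1-|y-x|^2/(7r/4)^2$, let $y_0$ maximize $\theta^dv$ in this ball, and put $\rho=\theta(y_0)r/4$. On $B(y_0,\rho)$ the function $v(y_0)\theta(y_0)^d\theta^{-d}$ touches $v$ from above at $y_0$, and its second derivatives are $\lesssim v(y_0)\rho^{-2}$. Splitting the integral at radius $\ep\rho$ gives
\[
-b\le Lv(y_0)\le\frac{C\ep^2-c}{\Phi(\ep\rho)}\,v(y_0)+C\frac{j(\ep\rho)}{j(r)}\,T .
\]
For a small fixed $\ep$ this yields $\theta(y_0)^dv(y_0)\lesssim\Phi(r)T$, as claimed.

Now let $\varphi$ be a cutoff between $B(x,r)$ and $B(x,5r/4)$. For $s\ge0$ put
\[
w=\big(v1_{B(x,3r/2)}-M(1-\varphi)-s\big)_+ .
\]
By \eqref{eq:kato} and \eqref{eq:cut}, $Lw\ge(as^q-CT)1_{\{w>0\}}$ in $B(x,4r/3)$. This holds in $\R^d$, since $w$ vanishes off $B(x,5r/4)$. If $as^q=CT$, then (D2) gives $w=0$, which completes (i). For $s=0$, (D2) gives (ii). To get (iii), test $L\sigma\ge-b$ with $\varphi$ and use \eqref{eq:cut}.
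\end{proof}

If $v\in L^1$, and $v$ and $Lv$ are bounded near a point, then $v$ has a version that is continuous there. To see this, apply (i) to $|v(\cdot+y)-v|$ and let first $y\to0$ and then $r\to0$. We always use these versions.

The linear geometry of $\Omega$ enters through $\tau=G_\Omega1$ and
\begin{equation}\label{eq:ell}
\ell(z,r)=1+\int_r^1\frac{\av{\tau}{z,t}}{\Phi(t)}\frac{dt}t,\qquad\omega(z,r)=-r\,\partial_r\log\ell(z,r),\qquad 0<r\le1 .
\end{equation}
By Fubini's theorem, $\ell(z,r)\asymp1+j_r*\tau(z)$. For a Lipschitz set, $\tau$ is the usual mean exit time, and removing a compact null set does not change it. We write $\ell(r)$ when $z$ is clear.

\begin{lemma}\label{lem:bhp}
Let $z\in\overline\Omega$ and $0<r\le s\le1$. Let $0\le v\in\cF(\Omega)$ be bounded, with $-Lv=1$ weakly in $\Omega\cap B(z,s)$. Then
\[
v\asymp\frac{1+j_s*v(z)}{\ell(s)}\,\tau\ \text{ on }B(z,s/8),\qquad\frac{1+j_r*v(z)}{\ell(r)}\asymp\frac{1+j_s*v(z)}{\ell(s)} .
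\]
\end{lemma}
\begin{proof}
By (D1), $Lv\ge-1$ in $B(z,s)$. On $B(z,s/8)$ we have $v\asymp(1+j_s*v(z))G_{\Omega\cap B(z,s/4)}1$. The upper bound is Lemma \ref{lem:loc}(ii), and the lower bound follows from \eqref{eq:tail} and Lemma \ref{lem:loc}(iii). The same holds for $\tau$, which proves the first claim. The second follows because $1+j_r*v(z)\asymp1+j_s*v(z)+j_r*(v1_{B(z,s/8)})(z)$, and likewise for $\tau$.
\end{proof}

In particular,
\begin{equation}\label{eq:exit}
G_{\Omega\cap B(z,s)}1\asymp\tau/\ell(z,s)\quad\text{on }B(z,s/8).
\end{equation}
The left side is $\gtrsim\Phi(s)$ on an interior ball at $(z,s/8)$. With Lemma \ref{lem:loc}(i) this gives, for $z\in\overline\Omega$ and $r\le s\le1$,
\begin{equation}\label{eq:ell2}
\av{\tau}{z,s}\asymp\operatorname*{ess\,sup}_{B(z,s)}\tau\asymp\Phi(s)\ell(z,s),\qquad\omega(z,s)\asymp1,\qquad\frac{\ell(z,r)}{\ell(z,s)}\lesssim\frac{\Phi(s)}{\Phi(r)} .
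\end{equation}

\begin{lemma}\label{lem:martin}
Let $z\in\overline\Omega$, $0<r\le t\le s\le1$ and $m=G_{\Omega\cap B(z,s)}\big(j_r(\cdot-z)\big)$. Then $m(y)\lesssim t^{-d}\ell(r)/\ell(t)$ for a.e.\ $y$ with $r\vee|y-z|\asymp t$. The reverse inequality holds on some interior ball at $(z,t)$.
\end{lemma}
\begin{proof}
By symmetry, $\int_{B(z,t)}m=j_r*v(z)$, where $v=G_{\Omega\cap B(z,s)}1_{B(z,t)}$. By \eqref{eq:green} we have $v\lesssim\Phi(t)$, and $v\gtrsim\Phi(r)$ on an interior ball at $(z,r)$. Thus $j_t*v(z)\lesssim1\lesssim j_r*v(z)$, and Lemma \ref{lem:bhp} gives
\[
\int_{B(z,t)}m\asymp\ell(r)/\ell(t).
\]
By \eqref{eq:ell2}, $j(2^it)/\ell(2^it)\lesssim2^{-id}j(t)/\ell(t)$. Summing over annuli, we get $j_t*m(z)\lesssim j(t)\ell(r)/\ell(t)$. Near the points $y$ in question we have $Lm\ge-Cj(t)$ on a ball of radius comparable to $t$, so Lemma \ref{lem:loc}(i) gives the upper bound. For the lower bound, choose an interior ball $B$ such that $4B$ carries at most half of $\int_{B(z,t)}m$, and apply \eqref{eq:tail} with $E=2B$.
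\end{proof}

We turn to subsolutions. For a compact set $F\subset\partial\Omega$ and a finite measure $\mu\ge0$ on $F$, let $\cS(F,\mu)$ be the set of all $0\le u\in L^1(\R^d)\cap L^p_{\rm loc}(F^c)$ that vanish a.e.\ off $\Omega$ and satisfy
\[
Lu+j*\mu\ge u^p\quad\text{in }\R^d\setminus F.
\]
Lemma \ref{lem:loc} applies to $\sigma=u\,dx+\mu$ in balls that miss $F$. Put $\cS(F)=\cS(F,0)$. Every solution of \eqref{eq:P} lies in $\cS(\partial\Omega)$. By Lemma \ref{lem:loc}(ii), elements of $\cS(F)$ are $O(\tau)$ away from $F$, so $F$ is the set where singularities are allowed.

By \eqref{eq:kato}, $\cS(F)$ is stable under maxima and under $u\mapsto(u-s)_+$ for $s\ge0$. By convexity of $t^p$, a weak $L^1$ limit of functions $u_i\in\cS(F,\mu_i)$ with $\mu_i(F)\to0$ lies in $\cS(F)$.

\begin{lemma}\label{lem:perron}
If $\cS(F)$ is bounded in $L^1$, then it has a largest element $U_F$, and $U_F$ solves \eqref{eq:P}.
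\end{lemma}
\begin{proof}
The limit $U$ of an increasing sequence that maximizes the integral is the largest element. Let $\nu=LU-U^p$, a nonnegative measure in $\Omega$, and let $\nu_\ep$ be its mollification. Take a ball with $3B\subset\Omega$, and $M$ with $U\le M$ on $2B$. In this proof constants may depend on $U$ and $B$.

The function $w=G_B\nu_\ep+(U1_{2B})_\ep$ satisfies $-Lw\le C$ weakly in $B$, and $w\le M$ off $B$. Hence $G_B\nu_\ep\le M'$ uniformly in small $\ep$. Let $\lambda=p(M+M')^{p-1}$, and let $v$ be a weak limit of $G_B^\lambda\nu_\ep$. Then $0\le v\le M'$ and $(\lambda-L)v=\nu$ in $B$. By (D1), $Lv\ge\lambda v-\nu1_{\oB}$ in $\R^d$. Therefore $L(U+v)\ge U^p+\lambda v\ge(U+v)^p$ off $F$. By maximality $v=0$, so $\nu=0$ in $B$.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $u\in\cS(F)$. If $F$ is a finite union of compact sets $F_i$, then $u=\sum u_i$ with $u_i\in\cS(F_i)$. If $F$ is the union of an increasing sequence of compact sets $F_i$, then $u$ is an increasing limit of functions $u_i\in\cS(F_i)$.
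\end{lemma}
\begin{proof}
Let $B\supset\overline\Omega$ be a ball, and let $u_\ep\in C_c^\infty(B)$ be the mollification of $u$ at scale $\ep$. Put
\[
q=\frac{u_\ep^p\vee Lu_\ep}{u_\ep+\ep},\qquad\rho=(q-L)(u_\ep+\ep)=(u_\ep^p-Lu_\ep)_+ .
\]
By Jensen's inequality, $\rho=0$ where $\delta_F>\ep$. By comparison, $u_\ep\le G_B^q\rho\le u_\ep+\ep$. For a continuous $0\le\varphi\le1$, the function $v=G_B^q(\varphi\rho)\le u_\ep+\ep$ satisfies
\[
Lv=qv\ge\frac{u_\ep^p\,v}{u_\ep+\ep}\ge(v-\ep)_+^p\quad\text{in }B\setminus\supp(\varphi\rho).
\]
These functions are uniformly integrable. By a diagonal argument there is a sequence $\ep\to0$ along which $G_B^q(\varphi\rho)$ converges weakly in $L^1$ for every continuous $\varphi$. Call the limit $u^\varphi$. The map $\varphi\mapsto u^\varphi$ is linear and positive, it depends only on $\varphi|_F$, and $u^1=u$. Moreover, $u^\varphi\in\cS(F\cap\supp\varphi)$ for $0\le\varphi\le1$.

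Let $\nu$ be the measure on $F$ with $\int\varphi\,d\nu=\int u^\varphi$. Our map extends to a positive contraction from $L^1(\nu)$ to $L^1$. For a Borel set $A\subset F$, approximate $1_A$ in $L^1(\nu)$ by continuous functions $0\le\varphi\le1$ supported in shrinking neighbourhoods of $\overline A$. This shows that $u^{1_A}\in\cS(\overline A)$. Both claims follow, because $A\mapsto u^{1_A}$ is countably additive.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $u\in\cS(F,\mu)$, $\sigma=u\,dx+\mu$ and $0<\eta\le1$. There are a bounded function $0\le v\le u$ and a finitely supported measure $\mu_\eta$ on $F$ such that $v=0$ on $\{\delta_F<4\eta\}$, $v=u$ on $\{\delta_F\ge6\eta\}$, and
\[
Lv+j_\eta*\mu_\eta\ge v^p\ \text{ in }\R^d,\qquad\mu_\eta(F)\lesssim\Phi(\eta)\int_{\{\delta_F<\eta\}}j_\eta*\sigma .
\]
In particular, $\limsup_{\eta\to0}\mu_\eta(F)\lesssim\mu(F)$.
\end{lemma}
\begin{proof}
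Let $Z$ be a maximal $\eta$-separated subset of $F$. For $z\in Z$, let $\varphi_z$ be a cutoff between $B(z,5\eta)$ and $B(z,6\eta)$, and let $M_z=C\Phi(\eta)\,j_\eta*\sigma(z)$. Put $\psi=\sum M_z\varphi_z$. By Lemma \ref{lem:loc}(i), $u\le\psi$ on $\{\eta\le\delta_F\le4\eta\}$ if $C$ is large. Let $v=(u1_{\{\delta_F\ge\eta\}}-\psi)_+$. By \eqref{eq:kato},
\[
Lv\ge1_{\{v>0\}}\big(u^p-j_\eta*(\sigma1_{\{\delta_F<\eta\}})-|L\psi|\big)
\]
in $\{\delta_F>2\eta\}$, and hence in $\R^d$. Use \eqref{eq:cut} and $\sigma(B(z,2\eta))\lesssim\eta^dM_z$. It follows that the measure $\mu_\eta$ with mass $C'\eta^dM_z$ at each $z\in Z$ has the required properties. Finally, $\Phi(\eta)\int_{\{\delta_F<\eta\}}j_\eta(x-y)\,dx$ is bounded, and tends to $0$ for $y\notin F$. Since $\sigma(F)=\mu(F)$, the last claim follows.
\end{proof}

\section{A Keller--Osserman condition for rough sets}

Let $0<R\le1$, $z\in\overline\Omega$ and $0\le g\in L^{p'}(\R^d)$. Define $\Lambda(r)=\Lambda_g(z,r)$, for $0<r\le R$, by
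\begin{equation}\label{eq:ode}
-r\Lambda'(r)=\frac{\omega(z,r)\,\Lambda(r)}{(1+\vt(r))^p},\qquad\vt(r)=\frac{\Phi(r)^{1/p}\av{g}{z,r}}{\Lambda(r)^{1/p'}},\qquad\Lambda(R)=1 .
\end{equation}
We have $1\le\Lambda(r)\le\ell(r)/\ell(R)$. For $g=0$ the upper bound is attained, and it tends to infinity as $r\to0$. The capacity is the least cost of stopping this growth. For a compact set $F\subset\partial\Omega$ put
\begin{align*}
\cC_R^0(F)&=\inf\Big\{\int g^{p'}:\ \sup_{z\in F}\ \sup_{0<r\le R}\Lambda_g(z,r)<\infty\Big\},\\
\cC_R(F)&=\inf\Big\{\lim_{i\to\infty}\cC^0_R(F_i):\ F_1\subset F_2\subset\cdots\text{ compact},\ \bigcup_i F_i=F\Big\},
\end{align*}
where $\inf\emptyset=\infty$. The second step resembles the passage from packing premeasure to packing measure.

Increasing $g$ decreases $\Lambda$. Taking maxima of admissible functions, we see that both set functions are monotone and finitely subadditive. The differential equation is invariant under $(g,\Lambda)\mapsto(t^{1/p'}g,t\Lambda)$. Restarting it at $r\le R$ and using \eqref{eq:ell2}, we get
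\begin{equation}\label{eq:scale}
\cC_r(F)\le\cC_R(F)\lesssim\frac{\Phi(R)}{\Phi(r)}\,\cC_r(F),
\end{equation}
and the same for $\cC^0$. We call $F$ \emph{tame} if $\cC_R^0(F)<\infty$. This does not depend on $R$. Let
\[
J_g(z,r)=\int_0^r\frac1{\Phi(t)\av{g}{z,t}^p}\frac{dt}t .
\]

\begin{lemma}\label{lem:ode}
\begin{enumerate}
\item[(i)] There is $c_0>0$ such that $J_g(z,r)\le c_0\Lambda(r)^{1-p}$ implies $\sup\Lambda\le2\Lambda(r)$.
\item[(ii)] If $\Lambda\le\lambda$, then $\av{g}{z,t}\ge c_\lambda\Phi(t)^{-1/p}$ for $t\le R$, and $J_g(z,R)\le C_\lambda$.
\item[(iii)] For fixed $r$, the number $\Lambda_g(z,r)$ is continuous in $z$, and is continuous along weakly convergent sequences of functions $g$.
\end{enumerate}
In particular, $F$ is tame if and only if $\sup_{z\in F}J_g(z,1)<\infty$ for some $0\le g\in L^{p'}$.
\end{lemma}
\begin{proof}
Since $\omega\asymp1$, we have $t(\Lambda^{1-p})'\lesssim\Lambda^{1-p}\vt^{-p}=\Phi(t)^{-1}\av{g}{z,t}^{-p}$. This gives (i). In (ii), $\Lambda\ge1$ implies
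\[
\int_0^R\big(1+\Phi(t)^{1/p}\av{g}{z,t}\big)^{-p}\,\frac{dt}t\lesssim\log\lambda .
\]
So for a large $N=N(\lambda)$, every interval $[t/N,t]$ contains a point $t'$ with $\av{g}{z,t'}\ge\Phi(t')^{-1/p}$. Then $\av{g}{z,t}\ge N^{-d}\Phi(t)^{-1/p}$, and the displayed integral controls $J_g$. Part (iii) is the continuous dependence of solutions of \eqref{eq:ode} on the coefficients, which converge boundedly on $[r,R]$.
\end{proof}

The next lemma shows that errors in the constants of \eqref{eq:ode} can be absorbed by one multiple of $g$. Fix $z$ and $R$. Let $b>0$ be a continuous function on $(0,R]$ with $b(t')\asymp b(t)$ for $t/2\le t'\le t$. Call a positive $C^1$ function $T$ with $T(R)=1$ a \emph{$b$-profile} if, with $\vt=bT^{-1/p'}$ and $Y=T/\ell$,
\begin{gather}
-tT'(t)\asymp T(t)(1+\vt(t))^{-p},\label{eq:A}\\
Y(s)\asymp Y(r)+\int_r^sY\frac{\vt}{1+\vt}\frac{dt}t,\qquad 0<r\le s\le R.\label{eq:B}
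\end{gather}
The solution of \eqref{eq:ode} satisfies both relations with $b(t)=\Phi(t)^{1/p}\av{g}{z,t}$ and with constants independent of $g$, because
\begin{equation}\label{eq:Y}
t(\Lambda/\ell)'=\omega\,(\Lambda/\ell)\big(1-(1+\vt)^{-p}\big).
\end{equation}

\begin{lemma}\label{lem:1d}
There is $A\ge1$, depending only on the implied constants above, with the following property. If $T_1$ is an $Ab$-profile and $T_2$ is a $b$-profile, then $T_1\lesssim T_2$.
\end{lemma}
\begin{proof}
For any profile, let $I=\int_r^s\frac{\vt}{1+\vt}\frac{dt}t$. By \eqref{eq:B}, $Y(r)\lesssim Y(t)\lesssim Y(s)$ for $r\le t\le s$. Using \eqref{eq:B} again, we get $Y(r)\gtrsim Y(s)$ when $I$ is small, and $Y(r)\le Y(s)/2$ when $I$ is large. Subdividing $[r,s]$ gives
\begin{equation}\label{eq:block}
-C-CI\le\log\frac{Y(r)}{Y(s)}\le C-cI .
\end{equation}
Let $C_0=2C$, with $C$ from \eqref{eq:block}, and let $h=\log(T_1/T_2)=\log(Y_1/Y_2)$. Let $t$ decrease from $R$, where $h=0$. Suppose that $h$ first reaches $C_0+1$ at $t=r_*$. On $[r_*,R]$ we have $\vt_1\ge A'\vt_2$, where $A'=Ae^{-(C_0+1)/p'}$. We choose small numbers $\ep>\ep'$ and then a large $A$, in this order.

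On an interval where $\vt_2\le\ep$, we have $\vt_1/(1+\vt_1)\ge\vt_2/(2\ep)$. For small $\ep$, \eqref{eq:block} shows that $h$ gains at most $C_0$ across such an interval.

Where $\vt_2\ge\ep'$, the ratio $(1+\vt_1)/(1+\vt_2)\ge A'\ep'/2$ is large. By \eqref{eq:A} we have $-th'\le-c(1+\vt_2)^{-p}$ there, so $h$ decreases as $t$ decreases. The function $\vt_2$ changes by a bounded factor when $t$ is halved. Hence, if $\ep'/\ep$ is small, $h$ loses at least $C_0$ whenever $\vt_2$ passes from $\ep$ down to $\ep'$.

Divide $[r_*,R]$ into alternating phases. A low phase lasts until $\vt_2$ reaches $\ep$, and a high phase lasts until $\vt_2$ reaches $\ep'$. We begin with a high phase if $\vt_2(R)\ge\ep$. Each low phase adds at most $C_0$ to $h$. A high phase adds nothing, and a completed one removes at least $C_0$. Thus $h(r_*)\le C_0$, a contradiction.
\end{proof}

Let $M$ denote the Hardy--Littlewood maximal operator. For $0\le h\in L^{p'}$ put $h^*=(M(h^{e}))^{1/e}$, with the exponent $e=(1+p')/2$. Then $h^*\ge Mh\ge h$ and $\|h^*\|_{p'}\lesssim\|h\|_{p'}$. By the theorem of Coifman and Rochberg \cite{CR}, $h^*$ is an $A_1$ weight. That is, its average over any ball is at most a fixed multiple of its essential infimum on that ball.

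For the next three propositions we fix $R\le1$ and $x_0\in\overline\Omega$, and put $E=\Omega\cap B(x_0,4R)$.

\begin{prop}\label{prop:key}
There is $A\ge1$ with the following property. Let $g=h^*$, with $h$ bounded and nonzero, and let $0\le\xi\in\cF(E)$ solve
\begin{equation}\label{eq:dual}
-L\xi+g\,\xi^{1/p}=1\quad\text{weakly in }E.
\end{equation}
Then for all $z\in\overline\Omega\cap\oB(x_0,R)$ and $0<r\le R$,
\[
\Lambda_{Ag}(z,r)\lesssim1+j_r*\xi(z)\lesssim\Lambda_{g/A}(z,r).
\]
\end{prop}
\begin{proof}
Since $\xi\le G_E1\lesssim\Phi(R)$, we have
\[
1+j_r*\xi(z)\asymp T(r):=1+\int_r^R\frac{\av{\xi}{z,t}}{\Phi(t)}\frac{dt}t .
\]
By two applications of Lemma \ref{lem:1d}, it suffices to show that $T$ is a $b$-profile for $b(t)=\Phi(t)^{1/p}\av{g}{z,t}$. Write $\vt=bT^{-1/p'}$ and $H(t)=\Phi(t)T(t)(1+\vt(t))^{-p}$. Then
\begin{equation}\label{eq:H}
\av{g}{z,t}H(t)^{1/p}=T(t)\frac{\vt(t)}{1+\vt(t)} .
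\end{equation}

\emph{Step 1: proof of \eqref{eq:A}.} By (D1) and the $A_1$ property, $L\xi\ge c\av{g}{z,t}\xi^{1/p}-1$ in $B(z,2t)$. Lemma \ref{lem:loc}(i) gives
\begin{equation}\label{eq:up}
\xi\lesssim\min\big\{\Phi(t)T(t),\ (T(t)/\av{g}{z,t})^p\big\}\asymp H(t)\quad\text{on }B(z,t).
\end{equation}
Let $B$ be any interior ball at $(z,t)$, and let $\xi'=\xi1_{4B}$. By Lemma \ref{lem:loc}(iii), in $2B$ we have
\[
L\xi'=g\xi^{1/p}-1-j*(\xi-\xi')\le g\xi^{1/p}-cT(t).
\]
For $a=\ep H(t)$, \eqref{eq:kato} gives $L(\xi'\wedge a)\le1_{\{\xi<a\}}(ga^{1/p}-cT(t))$ in $2B$. Test this with a cutoff between $B$ and $2B$. By \eqref{eq:cut} and \eqref{eq:H},
\[
T(t)\,|\{\xi<a\}\cap B|\lesssim t^d\big(\av{g}{z,t}a^{1/p}+a/\Phi(t)\big)\le t^d\,T(t)(\ep^{1/p}+\ep).
\]
Fix $\ep$ small, and discard a small ball around $z$. We obtain
\begin{equation}\label{eq:low}
\xi\gtrsim H(t)\quad\text{on a subset of }B\setminus B(z,ct)\text{ of measure }\gtrsim t^d.
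\end{equation}
Thus $\av{\xi}{z,t}\asymp H(t)$, which is \eqref{eq:A}.

\emph{Step 2: proof of \eqref{eq:B}.} Let $r\le s\le R$ and $v=\xi+G_{\Omega\cap B(z,s)}(g\xi^{1/p})$. With $m$ as in Lemma \ref{lem:martin},
\[
j_r*v(z)=j_r*\xi(z)+\int m\,g\,\xi^{1/p}.
\]
We estimate the last integral from above on dyadic annuli, by \eqref{eq:up}. We estimate it from below on the sets \eqref{eq:low} for $t=2^ir$, inside the interior balls given by Lemma \ref{lem:martin}. These sets have bounded overlap, and $g\gtrsim\av{g}{z,t}$ on them. By \eqref{eq:H}, both estimates give
\[
\frac{1+j_r*v(z)}{\ell(r)}\asymp Y(r)+\sum_{t=2^ir\le s,\ i\ge0}Y(t)\frac{\vt(t)}{1+\vt(t)}\asymp Y(r)+\int_r^sY\frac\vt{1+\vt}\frac{dt}t .
\]
The same computation with $r=s$ gives $(1+j_s*v(z))/\ell(s)\asymp Y(s)$. Since $-Lv=1$ weakly in $\Omega\cap B(z,s)$, Lemma \ref{lem:bhp} now yields \eqref{eq:B}.
\end{proof}

For a compact set $F\subset\partial\Omega\cap\oB(x_0,R)$ and $\ep\ge0$, let
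\[
S_\ep(F)=\sup\Big\{\int u:\ u\in\cS(F,\mu),\ \mu(F)\le\ep,\ u=0\text{ off }E\Big\}.
\]
All our quantities vanish for $F=\emptyset$, so we may assume in the proofs that $F\ne\emptyset$.

\begin{prop}\label{prop:dual}
\begin{enumerate}
\item[(i)] If $\Lambda_g\le\lambda$ on $F\times(0,R]$, then $S_\ep(F)\lesssim\int g^{p'}+\lambda\ep$.
\item[(ii)] If $\ep>0$ and $S_\ep(F)<\infty$, then there is $g$ with $\int g^{p'}\lesssim S_\ep(F)$ and $\Lambda_g\lesssim1+S_\ep(F)/\ep$ on $F\times(0,R]$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take $u$ as in the definition of $S_\ep(F)$, and $v,\mu_\eta$ from Lemma \ref{lem:trunc}, with $\eta\le R$. Let $\xi$ solve \eqref{eq:dual} with the coefficient $g_N=A(g\wedge N)^*$. By (D2),
\[
\int v(1-g_N\xi^{1/p})=\cE(v,\xi)\le\int j_\eta*\xi\,d\mu_\eta-\int v^p\xi .
\]
Now $vg_N\xi^{1/p}\le v^p\xi+g_N^{p'}$. Hence Proposition \ref{prop:key} gives
\[
\int v\lesssim\int g^{p'}+\int\Lambda_{g\wedge N}(z,\eta)\,\mu_\eta(dz).
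\]
Let $N\to\infty$ and then $\eta\to0$.

(ii) Fix $\eta\le R$. For a measure $\mu$ on $F$ of mass at most $\ep$, let $0\le u_\mu\in\cF(E)$ solve $-Lu+u^p=j_\eta*\mu$ weakly in $E$. By (D1), $u_\mu\in\cS(F,\mu)$. For two such measures,
\begin{equation}\label{eq:diff}
u_{\mu'}-u_\mu=G_E^{q'}\big(j_\eta*(\mu'-\mu)\big),\qquad q'=p\int_0^1\big(tu_{\mu'}+(1-t)u_\mu\big)^{p-1}dt .
\end{equation}
So $\mu\mapsto u_\mu$ is continuous from the weak topology to $L^\infty$, and $\int u_\mu$ attains its maximum at some $\mu$. Write $u=u_\mu$, $q=pu^{p-1}$ and $\xi=G_E^q1$. Since $(q-L)u=j_\eta*\mu+(p-1)u^p$, we have
\[
\int j_\eta*\xi\,d\mu+(p-1)\int u^p\xi=\int u\le S_\ep(F).
\]
Move $\mu$ along the segment towards the point mass of size $\ep$ at $z\in F$. By \eqref{eq:diff}, the derivative of $\int u_\mu$ in this direction is $\ep\,j_\eta*\xi(z)-\int j_\eta*\xi\,d\mu$. It is not positive, so $j_\eta*\xi\le S_\ep(F)/\ep$ on $F$.

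Put $h=p(u^p\xi)^{1/p'}$. Then $\int h^{p'}\lesssim S_\ep(F)$ and $-L\xi+h\xi^{1/p}=1$ weakly in $E$. The solution of \eqref{eq:dual} with the coefficient $h^*\ge h$ lies below $\xi$. By Proposition \ref{prop:key}, $\Lambda_{Ah^*}\lesssim1+S_\ep(F)/\ep$ on $F\times[\eta,R]$. A weak limit of the functions $Ah^*$ as $\eta\to0$ has the required properties, by Lemma \ref{lem:ode}(iii).
\end{proof}

\begin{prop}\label{prop:mass}
If the compact set $F\subset\partial\Omega\cap\oB(x_0,R)$ is a countable union of tame sets, then $S_0(F)\asymp\cC_R(F)$.
\end{prop}
\begin{proof}
First let $F$ be tame. By Proposition \ref{prop:dual}, $S_0(F)\lesssim\cC^0_R(F)\lesssim S_\ep(F)<\infty$ for every $\ep>0$. We claim that $S_\ep(F)\to S_0(F)$ as $\ep\to0$. It suffices to show that the functions $u$ competing for $S_1(F)$ are uniformly integrable, since weak $L^1$ limits as $\ep\to0$ lie in $\cS(F)$.

Let $\sigma=u\,dx+\mu$, and let $\pi(y)$ be a measurably chosen point of $F$ nearest to $y$. We have $|x-\pi(y)|\le3(|x-y|\vee\delta_F(x))$. So Lemma \ref{lem:loc}(i) gives
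\[
u(x)^p\lesssim j_{\delta_F(x)}*\sigma(x)\lesssim\int j(x-\pi(y))\,\sigma(dy).
\]
Let $g$ be admissible for $\cC^0_R(F)$. Since $Mg(x)\gtrsim\av{g}{z,|x-z|}$, Lemma \ref{lem:ode}(ii) shows that $\int_Ej(x-z)Mg(x)^{-p}\,dx$ is bounded for $z\in F$. Hence $\int(u/Mg)^p$ is bounded independently of $u$. As $Mg\in L^{p'}$, H\"older's inequality gives uniform integrability. Thus $S_0(F)\asymp\cC_R^0(F)$.

In general, finite unions of tame sets are tame, so there are tame sets $F_i\uparrow F$. For every such sequence, Lemma \ref{lem:dec} gives $S_0(F)=\lim S_0(F_i)\asymp\lim\cC_R^0(F_i)$. All other increasing sequences have $\lim\cC_R^0(F_i)=\infty$.
\end{proof}

It remains to treat the other sets. The next lemma is analogous to the theorem of Joyce and Preiss \cite{JP} on subsets of finite packing measure.

\begin{lemma}\label{lem:subset}
Suppose that the compact set $F\subset\partial\Omega$ is not a countable union of tame sets. Then for every $N$ there are a tame set $F'\subset F$ and $u\in\cS(F')$ with $\int u\ge N$.
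\end{lemma}
\begin{proof}
Remove from $F$ every open ball $B$ for which $F\cap B$ is covered by countably many tame sets. By Lindel\"of's theorem the remaining compact set $P$ is nonempty, and no set $P\cap\oB(z,R)$ with $z\in P$ is tame.

\emph{Step 1: one block.} Let $z\in P$ and $a>0$. We show that for all small $R$ there are a finitely supported measure $\mu$ on $P\cap\oB(z,R)$, a bounded $v\in\cS(\supp\mu,\mu)$ supported in $\oB(z,4R)\setminus\supp\mu$, and a function $g$, such that
\begin{equation}\label{eq:blk}
\int v=a,\qquad\mu(P)\le\frac a4,\qquad\int g^{p'}\lesssim a,\qquad J_g(\cdot,R)\lesssim1\ \text{ on }\supp\mu .
\end{equation}
Take $x_0=z$ and $\ep=ca$, with $c$ small. Let $z_1,z_2,\dots$ be dense in $P\cap\oB(z,R)$, and let $Z_i=\{z_1,\dots,z_i\}$. Suppose that $S_\ep(Z_i)\le2a$ for all $i$. Then a weak limit of the functions from Proposition \ref{prop:dual}(ii) shows that $P\cap\oB(z,R)$ is tame, which is false. So there is a first $i$ with $S_\ep(Z_i)>2a$. Apply Lemma \ref{lem:trunc} with small $\eta$ to a competitor of integral greater than $2a$, and multiply the resulting function by a constant less than $1$. This gives $v$ and $\mu$, with $\supp\mu\subset Z_i$.

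Proposition \ref{prop:dual}(ii) and Lemma \ref{lem:ode}(ii) provide a suitable $g$ for the points of $Z_{i-1}$. By \eqref{eq:p} there is $\gamma$ with $2\delta_2/p<\gamma<d/p'$. To cover $z_i$, add to $g$ the function
\[
\Phi(R)^{-1/p}\big(R/|\cdot-z_i|\big)^\gamma\,1_{B(z_i,R)} .
\]
This makes $J_g(z_i,R)\lesssim1$. Its cost is $\lesssim R^{d-2\delta_2/(p-1)}$, which is less than $a$ for small $R$.

\emph{Step 2: iteration.} Generation $0$ is one block with $a=N$ and radius $R_0\le1/10$. Given generation $n$, place at each atom $y$ of each of its measures $\mu$ a block with $a=2\mu(\{y\})$. Use a common radius $R_{n+1}\le R_n/2$. Take it so small that the balls $\oB(y,5R_{n+1})$ are pairwise disjoint, lie in the parent ball $B(z,5R_n)$, and miss the support of the parent function $v$. We also require that $j(x-y')\ge\frac12j(x-y)$ for $y'\in\oB(y,4R_{n+1})$ and $x$ near $\supp v$.

The numbers $a$ of generation $n$ add up to at most $2^{-n}N$. Let $u\in L^1$ be the sum of all the functions $v$. Let $F'\subset P$ be the intersection over $n$ of the unions of the balls $\oB(z,5R_n)$ of generation $n$. The supports of the functions $v$ are disjoint, and they form a locally finite family in $\R^d\setminus F'$. Near the support of one $v$,
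\[
Lu=Lv+j*(u-v)\ge Lv+j*\mu\ge v^p=u^p .
\]
Near the other points outside $F'$ we have $u=0$. Hence $u\in\cS(F')$, and $\int u\ge N$.

Let $g_n$ be the maximum of the functions $g$ of generation $n$, so that $\int g_n^{p'}\lesssim2^{-n}N$. A point $x\in F'$ lies within $5R_{n+1}$ of an atom $y$ of generation $n$. For $t\ge10R_{n+1}$ we have $B(y,t/10)\subset B(x,t)$. By \eqref{eq:blk},
\[
\int_{10R_{n+1}}^{10R_n}\frac1{\Phi(t)\av{g_n}{x,t}^p}\frac{dt}t\lesssim1 .
\]
Thus $g=1_{\{\delta_F<1\}}+\sum_n(n+1)^2g_n$ lies in $L^{p'}$, and $J_g(\cdot,1)$ is bounded on $F'$. So $F'$ is tame.
\end{proof}

\begin{thm}\label{thm:KO}
Let $F\subset\partial\Omega$ be compact, and let $\mathcal U(F)$ be the set of solutions of \eqref{eq:P} that lie in $\cS(F)$. For $F=\partial\Omega$ this is the set of all solutions. Then
\begin{equation}\label{eq:KO}
\sup_{u\in\mathcal U(F)}\int_\Omega u\asymp\cC_1(F),
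\end{equation}
where both sides may be infinite. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cC_1(F)<\infty$;
\item[(b)] $\mathcal U(F)$ is uniformly bounded on each compact subset of $\Omega$;
\item[(c)] $\mathcal U(F)$ has a largest element.
\end{enumerate}
In this case the largest element is $U_F$, and it dominates all of $\cS(F)$.
\end{thm}
\begin{proof}
Take $R=1$, so that $E=\Omega$. Suppose that there are tame sets $F_i\uparrow F$. By Lemmas \ref{lem:perron} and \ref{lem:dec}, the functions $U_{F_i}$ lie in $\mathcal U(F)$ and their integrals tend to $S_0(F)$. So \eqref{eq:KO} follows from Proposition \ref{prop:mass}. If there are no such sets, then $\cC_1(F)=\infty$, and the solutions $U_{F'}$ for the sets of Lemma \ref{lem:subset} have unbounded integrals. This proves \eqref{eq:KO}.

If (a) holds, then $S_0(F)<\infty$, and Lemma \ref{lem:perron} gives (c) and the last claim. By Lemma \ref{lem:loc}(i), (c) implies (b). Assume (b). Take a ball with $3B\subset\Omega$, and a cutoff $\varphi$ between $B$ and $2B$. The function $L\varphi$ has a positive lower bound on $\Omega\setminus2B$. Therefore the identity $\int uL\varphi=\int u^p\varphi$ bounds $\int u$ on $\mathcal U(F)$, and (a) follows from \eqref{eq:KO}.
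\end{proof}

\begin{remark}
Let $u\in L^1(\Omega)$ vanish off $\Omega$ and solve $Lu=|u|^{p-1}u$ in $\Omega$. Then $|u|\in\cS(\partial\Omega)$ by \eqref{eq:kato}. So if $\cC_1(\partial\Omega)<\infty$, the universal bound $|u|\le U_{\partial\Omega}$ also holds for solutions that change sign.
\end{remark}

\section{The maximal solution and existence of large solutions}

In this section $F\subset\partial\Omega$ is compact and $\cC_1(F)<\infty$. Then $U_K$ exists for every compact $K\subset F$, and $K$ is a countable union of tame sets. By Lemma \ref{lem:dec}, $U_{K\cup K'}\le U_K+U_{K'}$.

\begin{lemma}\label{lem:piece}
Let $x\in\overline\Omega$ and $r\le1$, and let $K\subset F\cap\oB(x,r)$ be compact. Then $j_r*U_K(x)\lesssim j(r)\,\cC_r(K)$.
\end{lemma}
\begin{proof}
Put $T=j_r*U_K(x)$, and apply Lemma \ref{lem:trunc} to $U_K$ with $\eta=r$. We have $\mu_r(K)\lesssim r^d\Phi(r)T$. By (D2),
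\[
U_K\lesssim r^d\Phi(r)T\,G_\Omega\big(j_r(\cdot-x)\big)\quad\text{off }B(x,7r).
\]
Let $N\ge7$. By Lemma \ref{lem:martin} and \eqref{eq:ell2}, $U_K\le s:=CN^{2\delta_2-d}\Phi(r)T$ off $B(x,Nr)$. Proposition \ref{prop:mass}, with $R=(Nr)\wedge1$ and $x_0=x$, applies to $(U_K-s)_+$. Therefore
\[
T\le j(r)\int(U_K-s)_++s\int j_r\le Cj(r)\,\cC_R(K)+CN^{2\delta_2-d}\,T .
\]
Fix $N$ large and use \eqref{eq:scale}.
\end{proof}

Let $r_k=2^{-k}$. For $x\in\overline\Omega$ and $k\ge0$ put
\[
b_k(x)=j(r_k)\,\cC_{r_k}\big(F\cap\oB(x,r_k)\big),\qquad\Sigma_k(x)=b_0(x)+\dots+b_k(x).
\]
For $x\in\Omega$ only finitely many $b_k(x)$ are nonzero. Let $n(x)$ be the largest $k$ with $\Sigma_k(x)\ge\Phi(r_k)^{-p'}$, and let $n(x)=0$ if there is no such $k$. Below the scale $r_{n(x)}$ the absorption no longer dominates the diffusion.

\begin{thm}\label{thm:est}
For all $x\in\Omega$,
\begin{equation}\label{eq:est}
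U_F(x)\asymp\tau(x)\sum_{k\ge0}\frac{b_k(x)}{\ell(x,r_{k\vee n(x)})} .
\end{equation}
\end{thm}
\begin{proof}
Write $n=n(x)$, $\ell_k=\ell(x,r_k)$, $B_k=B(x,r_k)$, and
\[
F_k=F\cap(\oB_k\setminus B_{k+1}),\qquad c_k=j(r_k)\,\cC_{r_k}(F_k)\le b_k,\qquad V_k=U_{F_0\cup\dots\cup F_k}.
\]
Sets with negative index are empty. By the choice of $n$,
\begin{equation}\label{eq:n}
\Sigma_k\lesssim\Phi(r_k)^{-p'}\quad\text{for }k\ge n.
\end{equation}

\emph{Step 1: the upper bound.} By Lemma \ref{lem:piece}, Lemma \ref{lem:loc}(ii) and \eqref{eq:exit},
\begin{equation}\label{eq:Uk}
j_{r_k}*U_{F_k}(x)\lesssim c_k,\qquad U_{F_k}\lesssim c_k\tau/\ell_k\ \text{ on }B_{k+4}.
\end{equation}
Let $T_k=j_{r_k}*V_k(x)\asymp\sum_{i=0}^kj(r_i)\int_{B_i}V_k$. For $i\le k$, Lemma \ref{lem:loc}(i) gives
\begin{equation}\label{eq:V}
V_{i-3}\lesssim T_k^{1/p}\quad\text{on }2B_i .
\end{equation}
On $B_i$ we use $V_k\le V_{i-3}+\sum_{l=i-2}^kU_{F_l}$. Summing over $i$, we obtain
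\[
T_k\lesssim\frac{T_k^{1/p}}{\Phi(r_k)}+\sum_{l=0}^kj_{r_l}*U_{F_l}(x).
\]
By \eqref{eq:Uk} and Young's inequality,
\begin{equation}\label{eq:Tk}
T_k\lesssim\Phi(r_k)^{-p'}+\Sigma_k .
\end{equation}
Hence $T_n\lesssim\Sigma_n$. For $n\ge1$ this follows from the choice of $n$, and for $n=0$ from \eqref{eq:Uk}. As in \eqref{eq:Uk}, we get $V_n(x)\lesssim\Sigma_n\tau(x)/\ell_n$. Since $U_F\le V_n+\sum_{k>n}U_{F_k}$, the upper bound follows.

\emph{Step 2: reduction of the lower bound.} By subadditivity and \eqref{eq:scale}, $b_k\lesssim\sum_{i\ge k}2^{-d(i-k)}c_i$. By \eqref{eq:ell2}, $\ell_{i\vee n}\lesssim2^{2\delta_2(i-k)}\ell_{k\vee n}$ for $i\ge k$. As $2\delta_2<d$, it suffices to prove the lower bound with $c_k$ in place of $b_k$ and the same $n$.

Cover $F_k$ by a bounded number of closed balls of radius $r_k/32$ centred in $F_k$. Subadditivity, \eqref{eq:scale} and Proposition \ref{prop:mass} give $v_k\in\cS(F_k)$ with
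\[
\supp v_k\subset\{3r_k/8\le|\cdot-x|\le9r_k/8\},\qquad j(r_k)\int v_k\gtrsim c_k .
\]
Let $w_k=G_{\Omega\cap B_{k+2}}1$. Then $Lw_k\ge-1_{B_{k+2}}$ in $\R^d$, $w_k\lesssim\Phi(r_k)$, and $w_k(x)\asymp\tau(x)/\ell_k$.

\emph{Step 3: the terms $k\le n$.} Put $\Sigma=c_0+\dots+c_n$ and $v=\max_{k\le n}v_k$. The supports have bounded overlap, so $Lv=j*v\gtrsim\Sigma$ in $B(x,r_n/3)$. By \eqref{eq:n}, $(\ep\Sigma w_n)^p\lesssim\ep^p\Sigma$. Hence $v+\ep\Sigma w_n\in\cS(F)$ for a small fixed $\ep$. This gives $U_F(x)\gtrsim\Sigma\,\tau(x)/\ell_n$.

\emph{Step 4: the terms $k>n$.} Put $V=V_{k-3}$ and $B=2B_k$. By \eqref{eq:n}, \eqref{eq:V} and \eqref{eq:Tk}, $V^{p-1}\lesssim1/\Phi(r_k)$ on $B$. So with $\lambda=C/\Phi(r_k)$,
\begin{equation}\label{eq:conv}
(V+t)^p\le V^p+\lambda t+2^pt^p\quad\text{on }B,\text{ for all }t\ge0 .
\end{equation}
Let $v=(v_k-\lambda G_B^\lambda v_k)_+$. By \eqref{eq:kato}, $Lv\ge v^p+\lambda v$ off $F_k$. By symmetry and \eqref{eq:green},
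\[
\int v\ge\int v_k\,(1-\lambda G_B^\lambda1)\gtrsim\int v_k .
\]
Thus $Lv\gtrsim c_k$ in $B(x,r_k/3)$. By \eqref{eq:n}, $(\ep c_kw_k)^p+\lambda\ep c_kw_k\lesssim\ep c_k$. For a small fixed $\ep$, the function $\tilde v=v+\ep c_kw_k$ therefore satisfies $L\tilde v\ge\tilde v^p+\lambda\tilde v$ off $F_k$. It is supported in $B$. By \eqref{eq:conv}, $V+2^{-p'}\tilde v\in\cS(F_0\cup\dots\cup F_k)$. Consequently
\[
V_k(x)-V_{k-3}(x)\gtrsim c_k\tau(x)/\ell_k .
\]
The left sides add up to at most $3U_F(x)$. Together with Step 3, this proves the lower bound.
\end{proof}

Since $U_F$ is the largest solution, \eqref{eq:est} decides the existence of large solutions for every prescribed rate. Given a positive function $\rho$ on $\Omega$, there is $u\in\mathcal U(F)$ with $u/\rho\to\infty$ at $F$ if and only if the right side of \eqref{eq:est} has this property. For the rate $\tau$ the answer is a Wiener test at each point.

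\begin{thm}\label{thm:W}
Assume that $\cC_1(F)<\infty$.
\begin{enumerate}
\item[(i)] Let $z\in F$. Then $U_F(x)/\tau(x)\to\infty$ as $\Omega\ni x\to z$ if and only if
\begin{equation}\label{eq:W}
\sum_{k\ge0}\frac{\cC_{r_k}\big(F\cap\oB(z,r_k)\big)}{\int_{B(z,r_k)}\tau}=\infty .
\end{equation}
\item[(ii)] Let $\Omega=D\setminus F$, where $D$ is open and $F\subset D$. Then \eqref{eq:P} has a solution that tends to infinity at every point of $F$ if and only if
\begin{equation}\label{eq:W2}
\sum_{k\ge0}r_k^{-d}\,\cC_{r_k}\big(F\cap\oB(z,r_k)\big)=\infty\quad\text{for every }z\in F.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
(i) By \eqref{eq:ell2}, the series is comparable to $W=\sum_kb_k(z)/\ell(z,r_k)$. Suppose that $W=\infty$, and let $x\to z$ along a sequence in $\Omega$. By \eqref{eq:scale}, $b_k(x)\gtrsim b_{k+1}(z)$ once $|x-z|\le r_{k+1}$. So if $n(x)$ stays bounded, the sum in \eqref{eq:est} tends to infinity. If $n=n(x)\to\infty$, that sum is at least
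\[
\Phi(r_n)^{-p'}/\ell(x,r_n)\gtrsim\Phi(r_n)^{1-p'}\to\infty .
\]
Every sequence has a subsequence of one of these two kinds.

Suppose that $W<\infty$. Use the sets $F_i$ of the previous proof with centre $z$; the bounds \eqref{eq:Uk} remain valid. We have $U_F\le U_{F\cap\oB(z,r_k)}+\sum_{i<k}U_{F_i}$. By Lemma \ref{lem:piece} and \eqref{eq:ell2},
\[
\av{U_F}{z,r_{k+4}}\lesssim\Phi(r_k)b_k(z)+\av{\tau}{z,r_{k+4}}\sum_{i<k}\frac{b_i(z)}{\ell(z,r_i)}\lesssim W\av{\tau}{z,r_{k+4}} .
\]
Hence $\liminf_{x\to z}U_F(x)/\tau(x)<\infty$.

(ii) Near $F$ the function $\tau=G_D1$ lies between two positive constants. So \eqref{eq:W2} is equivalent to the blow-up of $U_F$ at every point of $F$. By Lemma \ref{lem:dec}, any solution is at most $U_F$ plus an element of $\cS(\partial D)$, and the latter is bounded near $F$.
\end{proof}

\section{Linear capacities and regular sets}

In this section constants may also depend on $F$. For a compact set $K\subset\partial\Omega$, let
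\[
\cB_R(K)=\inf\Big\{\int g^{p'}:\ g\ge0,\ \int_0^R\Phi(r)^{1/p}\Big(\frac{\ell(z,R)}{\ell(z,r)}\Big)^{1/p'}\av{g}{z,r}\,\frac{dr}r\ge1\ \text{ for }z\in K\Big\}.
\]
This is the $L^{p'}$ capacity of a lower semicontinuous kernel. It is therefore continuous along increasing sequences of sets \cite[Proposition 2.3.12]{AH}.

Suppose that, for some $s<d$ and all $r\le R$, every set $F\cap B(z,R)$ is covered by $C(R/r)^s$ balls of radius $r$. The infimum of such $s$ is the Assouad dimension $\dim_AF$. It was used in \cite{AGHW} for the fractional equation with the opposite sign. Our assumption implies
\begin{equation}\label{eq:tube}
|\{\delta_F<r\}\cap B(z,R)|\lesssim R^d(r/R)^{d-s}.
\end{equation}
Let $Z_k$ be a maximal $r_k$-separated subset of $F$. For small $c$, the sets $B(z,r_k/2)\cap\{\delta_F\ge cr_k\}$ with $z\in Z_k$ have measure $\asymp r_k^d$ and bounded overlap. On each of them $Mg\gtrsim\av{g}{z,2r_k}$. Hence
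\begin{equation}\label{eq:carl}
\sum_{k\ge0}\sum_{z\in Z_k}r_k^d\,\av{g}{z,2r_k}^{p'}\lesssim\int g^{p'} .
\end{equation}

\begin{prop}\label{prop:lin}
Let $\dim_AF<d-2\delta_2/(p-1)$. Then $\cC_R(K)\asymp\cB_R(K)$ for all compact $K\subset F$ and all $R\le1$. Moreover, $\cC_1(F)<\infty$ and
\begin{equation}\label{eq:lin}
U_F(x)\asymp\tau(x)\sum_{k\ge0}\frac{\cB_{r_k}\big(F\cap\oB(x,r_k)\big)}{\int_{B(x,r_k)}\tau}\lesssim\Phi(\delta_F(x))^{-1/(p-1)},\qquad x\in\Omega .
\end{equation}
\end{prop}
\begin{proof}
For a solution of \eqref{eq:ode}, put $y=(\Lambda\,\ell(R)/\ell)^{1/p'}$. Then $y(R)=1$, and by \eqref{eq:Y},
\begin{equation}\label{eq:y}
ry'\asymp\frac{y\vt}{1+\vt},\qquad y\vt=\Phi(r)^{1/p}\Big(\frac{\ell(R)}{\ell(r)}\Big)^{1/p'}\av{g}{z,r}.
\end{equation}
If $\Lambda$ is bounded, then $y(0+)=0$, so $\int_0^Ry\vt\,dr/r\gtrsim1$. Thus $\cB_R\lesssim\cC_R^0$, and by continuity $\cB_R\lesssim\cC_R$.

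Conversely, let $g/2$ be admissible for $\cB_R(K)$. By compactness there is $\rho>0$ such that the defining integral for $g$, taken over $[\rho,R]$, exceeds $1$ on $K$. Choose $s$ as in \eqref{eq:tube} and $\gamma$ with $2\delta_2/p<\gamma<(d-s)/p'$. Put
\[
\tilde g=\sup_{z\in F,\ r\le R}\av{g}{z,r}\,(r/\delta_F)^\gamma\,1_{B(z,r)} .
\]
By \eqref{eq:tube}, $\int_{B(z,2r)}(r/\delta_F)^{\gamma p'}\lesssim r^d$. So \eqref{eq:carl} gives $\|\tilde g\|_{p'}\lesssim\|g\|_{p'}$. Also $\av{\tilde g}{z,t}\ge(r/t)^\gamma\av{g}{z,r}$ for $z\in F$ and $t\le r\le R$.

Let $z\in K$, let $N$ be large, and let $\Lambda,\vt,y$ correspond to $N^2\tilde g$. Put $\vt_0=\Phi^{1/p}\av{g}{z,r}\Lambda^{-1/p'}$, so that $\vt\ge N^2\vt_0$. If $\vt_0\le1/N$ on $[\rho,R]$, then $\vt/(1+\vt)\ge N\vt_0/2$ there. Integrating \eqref{eq:y} then gives $1\gtrsim N$, which is false. So $\vt_0(r)>1/N$ for some $r\in[\rho,R]$, and
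\[
J_{N^2\tilde g}(z,r)\lesssim N^{-2p}\Phi(r)^{-1}\av{g}{z,r}^{-p}\le N^{-p}\Lambda(r)^{1-p}.
\]
By Lemma \ref{lem:ode}(i), $\sup\Lambda\le2\Lambda(\rho)\lesssim\Phi(R)/\Phi(\rho)$, uniformly in $z\in K$. Hence $\cC_R(K)\le\cC^0_R(K)\lesssim\cB_R(K)$.

The function $C\Phi(R)^{-1/p}1_{B(x,2R)}$ is admissible for $\cB_R(F\cap\oB(x,R))$. So $\cC_1(F)<\infty$ and $b_k\lesssim\Phi(r_k)^{-p'}$. If $n=n(x)\ge1$, then \eqref{eq:ell2} gives
\[
\sum_{k\le n}\frac{b_k}{\ell(r_k)}\lesssim\frac{\Phi(r_n)^{-p'}}{\ell(r_n)}\le\frac{\Sigma_n}{\ell(r_n)} .
\]
Thus $k\vee n$ may be replaced by $k$ in \eqref{eq:est}, which is the first part of \eqref{eq:lin}. For the second, use $\tau(x)\lesssim\Phi(r_k)\ell(x,r_k)$ and the fact that $b_k=0$ for $r_k<\delta_F(x)$.
\end{proof}

\begin{remark}
Let $L=-(-\Delta)^{\alpha/2}$, $\beta=\alpha/(p-1)$, and $\Omega=D\setminus F$ with $F\subset D$. On $F$ we have $\ell(z,r)\asymp r^{-\alpha}$, so $\cB_R$ is the capacity of a truncated Riesz kernel. By scaling, $\cB_R(K)\asymp R^{d-\beta}C_{\alpha,p'}(K/R)$, where $C_{\alpha,p'}$ is the Bessel capacity. If $\dim_AF<d-\beta$, then near $F$
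\[
U_F(x)\asymp\sum_{k\ge0}2^{k\beta}\,C_{\alpha,p'}\Big(2^k\big(F\cap\oB(x,2^{-k})\big)\Big),
\]
and $U_F$ blows up at $z\in F$ exactly when this series diverges for $x=z$. These are the direct analogues of the theorems of \cite{MV} and \cite{La}. By the next corollary the bound on the dimension cannot be relaxed, since $U_F$ need not exist when $\dim_AF=d-\beta$.
\end{remark}

A nonempty compact set $F$ is called $s$-regular if $\cH^s(F\cap B(z,r))\asymp r^s$ for $z\in F$ and $r\le1$, where $\cH^s$ is the Hausdorff measure. Such a set satisfies \eqref{eq:tube}.

\begin{corollary}\label{cor:reg}
Let $F\subset\partial\Omega$ be $s$-regular, with $0<s<d$. Then the conditions (a)--(c) of Theorem \ref{thm:KO} hold if and only if
\[
\int_0^1r^{(d-s)/p'}\phi(r^{-2})^{1/p}\,\frac{dr}r<\infty .
\]
For the fractional Laplacian this means $p>1+\alpha/(d-s)$.
\end{corollary}
\begin{proof}
Put $a_k=r_k^{(d-s)/p'}\Phi(r_k)^{-1/p}$. If $\sum a_k<\infty$, let $g=\sup_k(a_k\Phi(r_k))^{-1/p}1_{\{\delta_F<r_k\}}$. Then $\int g^{p'}\lesssim\sum a_k$, and $J_g(\cdot,1)\lesssim\sum a_k$ on $F$. So $F$ is tame.

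Conversely, if $\cC_1(F)<\infty$, then some tame set $K\subset F$ has $\cH^s(K)>0$. Take $g\in L^{p'}$ with $J_g(\cdot,1)$ bounded on $K$. By H\"older's inequality,
\[
\cH^s(K)\sum_ka_k\le\Big(\sum_kr_k^{d-s}\int_K\av{g}{z,r_k}^{p'}\,d\cH^s\Big)^{1/p'}\Big(\sum_k\int_K\frac{d\cH^s}{\Phi(r_k)\av{g}{z,r_k}^p}\Big)^{1/p}.
\]
The first factor is finite by \eqref{eq:carl}, and the second by the choice of $g$.
\end{proof}

Since $\omega\asymp1$, there is always $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
\ell(z,r)\gtrsim(R/r)^\gamma\,\ell(z,R),\qquad z\in F,\ r\le R\le1 .
\end{equation}

\begin{corollary}\label{cor:rate}
Let $L=-(-\Delta)^{\alpha/2}$ and $\beta=\alpha/(p-1)$. Let $F\subset\partial\Omega$ be $s$-regular, and let \eqref{eq:gamma} hold. If $d-s-\gamma<\beta<d-s$, then $U_F(x)\asymp\delta_F(x)^{-\beta}$ for all $x\in\Omega$ near $F$ with $|B(x,\delta_F(x))\setminus\Omega|=0$.
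\end{corollary}
\begin{proof}
The upper bound is in \eqref{eq:lin}. Let $R=r_k\in[2\delta_F(x),4\delta_F(x))$ and $K=F\cap\oB(x,R)$, so that $\cH^s(K)\asymp R^s$. Let $g$ be admissible for $\cB_R(K)$. By H\"older's inequality, $\int_K\av{g}{z,r}\,d\cH^s\lesssim R^{s/p}r^{(s-d)/p'}\|g\|_{p'}$. Integrating the constraint over $K$ gives
\[
R^s\lesssim R^{s/p}\|g\|_{p'}\int_0^Rr^{(\beta+s-d)/p'}\Big(\frac rR\Big)^{\gamma/p'}\frac{dr}r\asymp R^{s+(\beta-d)/p'}\|g\|_{p'} .
\]
So $\cB_R(K)\gtrsim R^{d-\beta}$. By \eqref{eq:exit} and \eqref{eq:green}, $\tau(x)\gtrsim R^\alpha\ell(x,R)\asymp\av{\tau}{x,R}$. The $k$-th term of \eqref{eq:lin} now gives the lower bound.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Take $F=\partial\Omega$. Every bounded Lipschitz domain, and also the von Koch snowflake, carries a large solution comparable to $\delta_F^{-\beta}$ for all $p$ in a nonempty interval with left endpoint $1+\alpha/(d-s)$. At this endpoint the universal bound fails. In a $C^{1,1}$ set we have $\tau\asymp\delta_F^{\alpha/2}$ and $\gamma=\alpha/2$, and we recover the known interval $1+\alpha<p<\frac{2+\alpha}{2-\alpha}$.
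\item For $\Omega=D\setminus F$ with $F\subset D$, one can take $\gamma=\alpha$. For $p=\frac{d+\alpha}{d-\alpha}$ the condition of Corollary \ref{cor:rate} becomes $\frac{d-\alpha}2<s<\frac{d+\alpha}2$. The metric $U_F^{4/(d-\alpha)}|dx|^2$ is then complete near $F$ and has constant negative fractional curvature, in the sense of \cite{GMS}. This is a nonlocal counterpart of the metrics of Loewner and Nirenberg \cite{LN}.
\end{enumerate}
\end{remark}

Several questions are not settled here. We have treated only power nonlinearities. Condition \eqref{eq:fat} excludes outward cusps, where $\omega$ degenerates. Theorem \ref{thm:W} assumes the Keller--Osserman condition $\cC_1(F)<\infty$, and we do not characterize blow-up when no maximal solution exists. Finally, we do not address the uniqueness of large solutions in rough sets.

\end{document}
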